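\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{Simpler Dynamic Graph Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the trade-off between colors and recolorings in a fully dynamic $n$-vertex graph that is $C$-colorable at all times. Solomon and Wein (ESA'18) showed that with $O(\beta)$ amortized recolorings per update, $O(\frac{C}{\beta}\log^3 n)$ colors suffice deterministically and $\hat O(\frac{C}{\beta}\log^2 n)$ colors suffice with randomization, where $\hat O$ hides powers of $\log\log n$. Their analysis rests on two theorems about a balls and bins game.

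We give a one-page proof that uses only counting. It also yields a stronger bound: for $1\le\beta\le\log n$, a \emph{deterministic} algorithm needs only $O(\frac{C}{\beta}\log^2 n)$ colors. The idea is to call the static coloring algorithm only when a vertex has too many potential conflicts to be recolored greedily, and to let those conflicts pay for the call.
\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{$K$-coloring} of a graph gives each vertex one of $K$ colors so that the endpoints of every edge get different colors. We consider maintaining a coloring of a \emph{dynamic graph} $G$, which has a fixed set of $n\ge2$ vertices, starts with no edges, and gains or loses one edge in each \emph{update}. A \emph{recoloring} is a change in the color of one vertex. An algorithm performs $r$ \emph{amortized} recolorings per update if, for every $m$, the first $m$ updates cause at most $rm$ recolorings. For randomized algorithms we bound the expected number, and the adversary is \emph{oblivious}: the update sequence is fixed in advance.

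As in previous work, we assume that $G$ is always $C$-colorable and that a black-box \emph{static algorithm} returns a $C$-coloring of any induced subgraph $G[S]$. Logarithms are in base 2, and $\hat O$ hides powers of $\log\log n$.

\subsubsection{Colors versus recolorings}

This model is due to Barba et al.~\cite{Barba}. For every integer $d\ge1$ they obtained $O(Cdn^{1/d})$ colors with $O(d)$ recolorings per update, and $O(Cd)$ colors with $O(dn^{1/d})$ recolorings per update. With a constant number of recolorings, this requires polynomially many colors. The main theorem of Solomon and Wein reduces that number to polylogarithmic.

\begin{theorem}[Solomon and Wein~\cite{SW}]\label{thm:SW}
Given a parameter $\beta$, one can maintain
\begin{itemize}
\item[(a)] an $O(\frac{C}{\beta}\log^3 n)$-coloring deterministically, with $O(\beta)$ amortized recolorings per update;
\item[(b)] an $\hat O(\frac{C}{\beta}\log^2 n)$-coloring using randomization, with $O(\beta)$ expected amortized recolorings per update.
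\end{itemize}
\end{theorem}

We discuss the range of $\beta$ in Section~\ref{sec:results}. Later work has treated bipartite graphs~\cite{KNNP}, graphs of bounded arboricity~\cite{HNW,CNR}, and the experimental behavior of dynamic coloring algorithms and their variants~\cite{TR}. To our knowledge, the original proof of Theorem~\ref{thm:SW} has remained the simplest one. Part (a) uses the analysis of a two-player balls and bins game by Dietz and Sleator~\cite{DS}, and part (b) uses the analysis of a randomized version by Dietz and Raman~\cite{DR}. These games are tools for worst-case bounds, whereas the theorem is about amortized ones.

\begin{question}\label{q}
Does Theorem~\ref{thm:SW} have a direct proof by amortization? Is randomness needed to reach the number of colors in part (b)?
\end{question}

\subsection{Our results}\label{sec:results}

We prove the following theorem from first principles.

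\begin{theorem}\label{thm:main}
Let $L=\lceil\log n\rceil+1$. For every $\beta>0$, a coloring with $CL\lceil L/\beta\rceil$ colors can be maintained deterministically with at most $1+\beta$ amortized recolorings per update. Using randomization, the expected amortized number of recolorings is at most $\beta$.
\end{theorem}

The number of colors is $O(\frac{C}{\beta}\log^2 n+C\log n)$. Thus Theorem~\ref{thm:main} gives part (a) of Theorem~\ref{thm:SW} for $\Omega(1)\le\beta\le\log^2 n$, and part (b) for $0<\beta\le\hat O(\log n)$. For $\Omega(1)\le\beta\le\log n$, the deterministic algorithm alone proves both parts. It saves a factor of $\log n$ in (a), and removes the randomness and the $\log\log n$ factors from (b). This answers Question~\ref{q}.

\paragraph{The range of $\beta$.}
Theorem~\ref{thm:SW} is stated in~\cite{SW} for all $\beta>0$. The proof given there applies when $\Omega(1)\le\beta\le\log n$: its greedy subroutine is charged one recoloring per update, and its shortest time intervals consist of $\frac{\log n}{\beta}$ updates. Some restriction is necessary, since a huge $\beta$ would leave fewer than $C$ colors.

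For completeness, Appendix~\ref{app} settles the values of $\beta$ that Theorem~\ref{thm:main} leaves out. Changing the base of a counter extends (a) up to $\beta=O(\log^2 n\log\log n)$. In every remaining case the statement is either false or allows each vertex its own color. Hence we obtain Theorem~\ref{thm:SW} throughout the range in which it is true. The proof of Theorem~\ref{thm:main} does not use the appendix.

\medskip\noindent{\bf Remark.} The paper~\cite{SW} also has results on running time, de-amortization and bounded arboricity. These are separate from its main theorem, and we do not treat them.

\subsection{Technical overview}

We keep two ideas from earlier work. The first is to divide the vertices into $O(\log n)$ levels with separate palettes, and to rebuild the levels on the schedule of a binary counter. This is the logarithmic method of Bentley and Saxe~\cite{BS}, versions of which are used for coloring in both~\cite{Barba} and~\cite{SW}. One rebuild removes all conflicts at a chosen vertex, at an amortized cost of $O(\log n)$ recolorings. The second idea, due to Solomon and Wein, is to add to each color a coordinate that is maintained greedily, so that rebuilds can be rare. We call this coordinate the \emph{shade}.

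What we change is the trigger for a rebuild. Solomon and Wein rebuild once every $\ell$ updates, at a vertex with the most recently inserted edges. They must then prove that no vertex ever collects many such edges. This is the role of the balls and bins game, and it leads to $O(\ell\log n)$ shades in the deterministic case. We use only $\ell$ shades, and rebuild when a vertex in conflict has at least $\ell$ edges that the levels and their palettes fail to separate. A rebuild eliminates these edges from the count of such edges, and an update adds at most one. So there is still at most one rebuild per $\ell$ updates on average, and no degree bound has to be proved.

Acting at a degree threshold and charging the cost to edges is a standard form of amortization; see, e.g., Brodal and Fagerberg~\cite{BF}. Our randomized variant, which is needed only for $\beta=o(1)$, uses another standard device, a random partition of the vertices (see, e.g.,~\cite{CNR}).

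\section{Algorithm for general graphs}\label{sec:alg}

This section contains the entire proof of Theorem~\ref{thm:main}.

\begin{theorem}[Restatement of Theorem~\ref{thm:main}]
Let $L=\lceil\log n\rceil+1$. For every $\beta>0$, a coloring with $CL\lceil L/\beta\rceil$ colors can be maintained deterministically with at most $1+\beta$ amortized recolorings per update. Using randomization, the expected amortized number of recolorings is at most $\beta$.
\end{theorem}

Let $k=\lceil\log n\rceil$ and $\ell=\lceil L/\beta\rceil$. The color of a vertex is a triple consisting of a \emph{level} in $\{0,\dots,k\}$, a \emph{static color} in $\{1,\dots,C\}$, and a \emph{shade} in $\{1,\dots,\ell\}$. An edge is \emph{bad} if its endpoints have the same level and the same static color. Only bad edges can be monochromatic.

Initially all vertices have level $k$ and static color 1. The initial shades are arbitrary in the deterministic algorithm, and independent and uniformly random in the randomized algorithm.

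\subsection{Rebuilding with the static algorithm}

Levels and static colors are changed only by the following procedure.

\begin{quote}
\textsc{Rebuild}$(v)$. Suppose that this is the $t$-th call to the procedure, where $t\ge1$. Let $j$ be the largest integer in $\{0,\dots,k\}$ such that $2^j$ divides $t$. Let $S$ consist of $v$ and all vertices of level at most $j$. Move all of $S$ to level $j$, and take its new static colors from a $C$-coloring of $G[S]$.
\end{quote}

We say that this rebuild is \emph{on level $j$}.

\subsection{Handling an update}

Nothing is done unless the update inserts an edge $(u,v)$ whose endpoints have the same color. In that case the deterministic algorithm counts the bad edges at $v$, including the new one.
\begin{itemize}
\item If there are fewer than $\ell$, it gives $v$ a shade that none of their other endpoints has.
\item Otherwise, it calls \textsc{Rebuild}$(v)$.
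\end{itemize}
The randomized algorithm skips the count and calls \textsc{Rebuild}$(v)$, so it never changes a shade.

\subsection{Correctness}

\begin{observation}\label{obs}
Right after a rebuild, no edge with an endpoint in $S$ is bad.
\end{observation}

Indeed, an edge inside $S$ joins different static colors, and an edge leaving $S$ joins level $j$ to a higher level.

Suppose that the coloring is proper before $(u,v)$ is inserted, so that only this edge can be monochromatic. A change of shade affects only $v$ and leaves no monochromatic edge at $v$. A rebuild affects only $S$, which contains $v$, and leaves no monochromatic edge touching $S$. In both cases the coloring is proper again.

\subsection{Analysis}

\begin{lemma}\label{lem:count}
The first $m$ updates cause at most $m/\ell$ rebuilds in the deterministic algorithm, and at most $m/\ell$ rebuilds in expectation in the randomized algorithm.
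\end{lemma}

\begin{proof}
In the deterministic algorithm, consider the number of bad edges. It starts at 0, an edge update raises it by at most 1, and a change of shade does not affect it. By Observation~\ref{obs}, \textsc{Rebuild}$(v)$ creates no bad edge and leaves none at $v$, so it lowers the number by at least $\ell$.

In the randomized algorithm, an update causes a rebuild only if the endpoints of its edge have the same shade. The shades never change and are independent of the update sequence, so this has probability $1/\ell$.
\end{proof}

\begin{lemma}\label{lem:cost}
The first $R$ rebuilds perform at most $LR$ recolorings in total.
\end{lemma}

\begin{proof}
We claim that if the $t$-th rebuild is on level $j$, then $|S|\le2^j$. For $j=k$ this holds because $n\le2^k$. For $j<k$, the number $t-2^j$ is divisible by $2^{j+1}$. Hence levels $0,\dots,j$ were empty right after rebuild number $t-2^j$ (or initially, if $t=2^j$). Each of the next $2^j-1$ rebuilds added at most one vertex, its argument, to the union of these levels. Counting $v$ as well gives the claim.

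At most $R/2^j$ of the first $R$ rebuilds are on level $j$. So each of the $k+1=L$ levels accounts for at most $R$ recolorings.
\end{proof}

\paragraph{Number of colors.} There are $L\cdot C\cdot\ell=CL\lceil L/\beta\rceil$ triples.

\paragraph{Number of recolorings.} By Lemmas~\ref{lem:count} and~\ref{lem:cost}, the rebuilds during the first $m$ updates perform at most $Lm/\ell\le\beta m$ recolorings (in expectation, for the randomized algorithm). The deterministic algorithm also changes at most one shade per update. This proves Theorem~\ref{thm:main}.\qed

\appendix

\section{Extreme values of $\beta$}\label{app}

This appendix concerns only values of $\beta$ to which the proof in~\cite{SW} does not apply. We regard $\beta$ as a function of $n$, and the hidden constants in Theorem~\ref{thm:SW} as independent of $n$ and $C$.

\subsection{Where the statement holds}

\paragraph{Small $\beta$.}
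Theorem~\ref{thm:main} gives part (b) however small $\beta$ is. For part (a), consider a deterministic algorithm with fewer than $n$ colors. The adversary can repeatedly join two vertices of equal color and then delete the edge. This keeps the graph 2-colorable and forces one recoloring per two updates. So for $\beta=o(1)$, part (a) is false unless it allows $n$ colors, in which case it is trivial.

\paragraph{Large $\beta$.}
Run the deterministic algorithm with $\ell=1$ and a counter in base $p=\lceil\log n\rceil+1$. That is, put $k=\lceil\log_p n\rceil$ and replace $2^j$ by $p^j$ in \textsc{Rebuild}. For $j<k$, levels $0,\dots,j$ are emptied by every $p^{j+1}$-th rebuild, so a rebuild on level $j$ has $|S|\le p^{j+1}$. The same bound is trivial for $j=k$. As in Lemma~\ref{lem:cost}, we get $p(k+1)=O(\log^2 n)$ amortized recolorings, with $C(k+1)=O(C\log n/\log\log n)$ colors. This proves part (a) for $\log^2 n\le\beta\le O(\log^2 n\log\log n)$.

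The next theorem shows that neither part extends further.

\begin{theorem}\label{thm:lb}
For every sufficiently large $n$ there is a $C$ such that every algorithm for $C$-colorable dynamic graphs with at most $\log^5 n$ expected amortized recolorings per update needs $\Omega(C\log n/\log\log n)$ colors.
\end{theorem}

For $\beta\le\log^4 n$, it follows that (a) requires $\beta=O(\log^2 n\log\log n)$ and (b) requires $\beta=\hat O(\log n)$. For $\beta>\log^4 n$, both parts promise fewer than $C$ colors, which is impossible.

\subsection{Proof of Theorem~\ref{thm:lb}}

Like the lower bound for forests in~\cite{Barba}, the construction has nested stages, each of which forces either new colors or many recolorings. For a small constant $\epsilon>0$, let
\[
r=\lceil\log^5 n\rceil,\qquad d=\lfloor\epsilon\log n/\log\log n\rfloor,\qquad q=8d,\qquad W=rq^3 .
\]
By Bertrand's postulate there is a prime $C$ with $q^{2d+1}\le C\le2q^{2d+1}$. Put $\delta=1/(qC)$, so that $q^{2d}/C^2\le\delta$.

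\paragraph{The graph.}
Take a complete $q$-ary tree of depth $d$, and identify its $q^d$ leaves with distinct elements of the field $\mathbb F_C$. Each node $z$ of depth $j\ge1$ has a \emph{block} $B_z$ of $N_j=qC^2W^{d-j}$ vertices, namely the tuples $(z,a,b,s,h)$ with $a,b\in\mathbb F_C$, $1\le s\le q$ and $1\le h\le W^{d-j}$. A \emph{group} is a set of $q$ vertices that differ only in $s$. For small enough $\epsilon$, the blocks contain at most $dqC^2W^d=(\log n)^{O(d)}\le n$ vertices in total. The remaining vertices stay isolated and are ignored below.

For each leaf $w$ define
\[
f_w(z,a,b,s,h)=
\begin{cases}
a+bw+s&\text{if $w$ is below $z$ (possibly $w=z$)},\\
a+bw&\text{otherwise.}
\end{cases}
\]
Thus $f_w$ is injective on each group of $B_z$ if $w$ is below $z$, and constant on each group otherwise. For $w\ne w'$ and a uniformly random vertex of any one block, the pair $(f_w,f_{w'})$ is uniform on $\mathbb F_C^2$. Let $H$ be the graph in which $x$ and $y$ are adjacent if $f_w(x)\ne f_w(y)$ for every leaf $w$. Groups contain no edges of $H$.

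The \emph{density} of a set $A$ in a block $B$ is $|A\cap B|/|B|$. The following lemma adapts a standard argument about intersecting families (cf.~\cite{EKR}).

\begin{lemma}\label{lem:rigid}
Let $A$ be an independent set of $H$ with density greater than $\delta$ in some block $B_z$. Then there is exactly one leaf $w=w(A)$ such that $f_w$ is constant on $A$. If $A$ meets each group of $B_z$ at most once, then $w(A)$ is below $z$.
\end{lemma}

\begin{proof}
Two such leaves would bound the density by $1/C^2\le\delta$. Suppose there is none. Fix $x\in A$, and for each leaf $w$ fix $y_w\in A$ with $f_w(y_w)\ne f_w(x)$. As $A$ is independent, each $y\in A$ satisfies $f_w(y)=f_w(x)$ for some $w$, and then $f_{w'}(y)=f_{w'}(y_w)$ for some $w'$, where necessarily $w'\ne w$. For a fixed pair $(w,w')$, these two equations hold on a $1/C^2$ fraction of $B_z$. So the density is at most $q^{2d}/C^2\le\delta$, a contradiction.

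If $w(A)$ is not below $z$, then $A$ meets at most a $1/C$ fraction of the groups of $B_z$. Meeting each at most once would give density at most $1/(qC)=\delta$.
\end{proof}

\paragraph{The update sequence.}
A \emph{visit} to a node $z$ has three steps. First, insert the edges that make every group of $B_z$ a clique. Second, unless $z$ is a leaf, make $W$ successive visits to children of $z$, chosen independently and uniformly. Third, delete the edges inserted in the first step. The update sequence builds $H$ and then makes $n^2$ visits to independent, uniformly random children of the root. The graph is always $C$-colorable, since $f_w$ is proper for any leaf $w$ below all the nodes currently being visited.

There are $n^2W^{j-1}$ visits of depth $j$, and each makes $(q-1)N_j$ updates in its first and third steps. So the sequence has length at most $n^2+n^2d(q-1)N_1\le n^2dqN_1$. The visits of depth $j$ are disjoint in time. Hence a uniformly random one of them contains at most $rdqN_1/W^{j-1}=rdqN_j$ recolorings in expectation.

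\paragraph{Number of colors.}
Let the algorithm have $K$ colors; we may assume $K\le dC$. Independently of everything else, choose a visit of depth $d$ uniformly by its position in the sequence, and stop when its insertions have been processed. Let $z_1,\dots,z_d$ be the nodes being visited, in order of depth. Call a color \emph{$j$-heavy} if its class now has density greater than $2\delta$ in $B_{z_j}$. The other colors cover at most a $2\delta K\le1/4$ fraction of this block. By Lemma~\ref{lem:rigid}, a $j$-heavy color covers at most a $1/C$ fraction. So at least $3C/4$ colors are $j$-heavy.

Fix $j\ge2$. For a given color, let $A$ be its class now, and let $A'$ be its class just before the current visit to $z_j$. If the color is $j$-heavy and also $i$-heavy for some $i<j$, then one of the following holds:
\begin{itemize}
\item[(i)] $|A\setminus A'|\ge\delta N_{j-1}$;
\item[(ii)] $A'$ has density greater than $\delta$ in some block, and $w(A')$ is below $z_j$.
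\end{itemize}
Indeed, if (i) fails, then $A\cap A'$ has density greater than $\delta$ in $B_{z_i}$, because $N_i\ge N_{j-1}$. The uniqueness in Lemma~\ref{lem:rigid} gives $w(A')=w(A\cap A')=w(A)$. This leaf is below $z_j$, since the color is $j$-heavy and the groups of $B_{z_j}$ are now cliques.

The sets $A\setminus A'$ of different colors are disjoint, and consist of vertices recolored during the current visit to $z_j$. So the expected number of colors satisfying (i) is at most
\[
\frac{rdqN_j}{\delta N_{j-1}}=\frac{rdq^2C}{W}=\frac C8 .
\]
The set $A'$ is determined before $z_j$ is drawn from among $q$ siblings. So the expected number of colors satisfying (ii) is at most $K/q\le C/8$.

Therefore, for each $j=1,\dots,d$, in expectation at least $C/2$ colors are $j$-heavy but not $i$-heavy for any $i<j$. These sets of colors are disjoint for different $j$, so $K\ge dC/2=\Omega(C\log n/\log\log n)$.\qed

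\end{document}
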